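\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\operatorname{WF}_a}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stationary isothermic surfaces for general initial data:\\ a characterization of ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a domain in $\R^N$, $N\ge2$, and let $D$ be a bounded domain with connected $C^1$ boundary and $\overline D\subset\Omega$. We show that $\partial D$ is a stationary isothermic surface of the heat flow of some bounded nonnegative function with support $\R^N\setminus\Omega$ if and only if $D$ is an ellipsoid and $\Omega$ is an outer parallel body of $D$. Thus the spherical symmetry known for characteristic functions fails for general data, and ellipsoids are the only exceptions. If $\Omega$ is convex, bounded or not, every piece of stationary isothermic surface in $\Omega$ lies on a convex quadric. For rigidity, we prove that the complexification of the surface meets each normal line in real points only. For existence, we superpose plane profiles obtained from a wave generated at the center of the ellipsoid.
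\end{abstract}

\section{Introduction}

Given a real function $g\in L^\infty(\R^N)$, $N\ge2$, let $u$ be the bounded solution of
\begin{equation}\label{cauchy}
\partial_tu=\Delta u\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=g.
\end{equation}
A $C^1$ hypersurface $\Gamma$ is a \emph{stationary isothermic surface} of $u$ if $u(x,t)=a(t)$ on $\Gamma\times(0,\infty)$ for some function $a$. By the uniqueness theorem for the Laplace transform, this means that there is a function $m$ such that, for each $x\in\Gamma$,
\begin{equation}\label{means}
\frac1{|\partial B(x,r)|}\int_{\partial B(x,r)}g\,dS=m(r)\quad\text{for almost every }r>0.
\end{equation}
Magnanini, Prajapat and Sakaguchi \cite{MPrS} asked for a classification when $g$ is the characteristic function of the complement of a domain $\Omega$. In that case \eqref{means} says that $\Omega$ is \emph{uniformly dense} in $\Gamma$. We keep the initially cold region $\Omega$, but we do not prescribe the temperature outside it:
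\begin{center}
Which surfaces in $\Omega$ are stationary isothermic for some $g\ge0$ with $\supp g=\R^N\setminus\Omega$?
\end{center}

For characteristic functions, the case of a bounded connected $\partial\Omega$ is treated in \cite{MPrS,MS2}, and the surface is a sphere. The case of an unbounded connected $\partial\Omega$ in $\R^3$ was settled by Magnanini, Peralta-Salas and Sakaguchi \cite{MPeS}, who found planes and circular cylinders. Spherical symmetry also holds for the initial-boundary value problem \cite{MS1}, and Berti, Magnanini and Marini \cite{BMM} have extended it to non-constant boundary values. Finally, if $g\ge0$ is nontrivial and has compact support, \eqref{means} makes $\int|x-y|^2g(y)\,dy$ constant on $\Gamma$, so that $\Gamma$ again lies on a sphere.

For general bounded data the answer is different. We write $D_R=\{x:\dist(x,D)<R\}$.

\begin{theorem}\label{main}
Let $\Omega\subsetneq\R^N$ be a domain, and let $D$ be a bounded domain with connected $C^1$ boundary and $\overline D\subset\Omega$. The following are equivalent.
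\begin{itemize}
\item[\rm(i)] There is a bounded $g\ge0$ with $\supp g=\R^N\setminus\Omega$ such that $\partial D$ is a stationary isothermic surface of the solution of \eqref{cauchy}.
\item[\rm(ii)] $D$ is an ellipsoid and $\Omega=D_R$ for some $R>0$.
\end{itemize}
When they hold, $g$ can be chosen of class $C^\infty$ and positive outside $\overline\Omega$.
\end{theorem}

The semiaxes and the distance $R$ are arbitrary. In view of \eqref{means}, every ellipsoid therefore lies in the cavity of a smooth, bounded mass distribution for which it is an equipotential surface of \emph{every} integrable radial kernel.

The rigidity half of Theorem \ref{main} is a consequence of a result in which $g$ need neither have a sign nor vanish anywhere. Set
\[
S=\{x\in\R^N:\ u(x,t)=a(t)\text{ for every }t>0\},
\]
and consider the condition
\begin{equation}\label{nonan}
m\text{ does not agree almost everywhere with a real analytic function on }(0,\infty).
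\end{equation}

\begin{theorem}\label{closed}
Let $g\in L^\infty(\R^N)$ be real and let $\Gamma$ be a compact connected stationary isothermic surface without boundary. If $S=\Gamma$ and \eqref{nonan} holds, then $\Gamma$ is an ellipsoid.
\end{theorem}

Some assumption of this kind is needed. The zero set of any bounded solution of $\Delta g=-g$ is stationary, and small perturbations of the radial solution have compact nodal components that are not quadrics.

For convex $\Omega$ we can treat unbounded surfaces as well, and an arbitrarily small piece of surface suffices.

\begin{theorem}\label{convex}
Let $\Omega\subsetneq\R^N$ be a convex domain and let $g\ge0$ be bounded, with $\supp g=\R^N\setminus\Omega$. Suppose that $\Omega$ contains a stationary isothermic surface $\Gamma$, not necessarily complete. Then one of the following holds.
\begin{itemize}
\item[\rm(i)] $\Omega$ is a half-space or a slab, and $\Gamma$ lies on at most two hyperplanes parallel to $\partial\Omega$.
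\item[\rm(ii)] Up to a rigid motion, $\Omega=D_R$ and $\Gamma\subset\partial D\subset S$, where $R>0$, $D=D'\times\R^{N-k}$, $2\le k\le N$, and $D'\subset\R^k$ is a solid ellipsoid or a solid elliptic paraboloid.
\end{itemize}
\end{theorem}

Half-spaces and slabs clearly occur, and so do all cylinders over ellipsoids, by Theorem \ref{main}. We do not decide whether paraboloids occur, and we do not treat unbounded surfaces in non-convex domains. It is worth noting that half-spaces, ellipsoids, paraboloids and cylinders over them are also the coincidence sets of global solutions of the obstacle problem \cite{EFW}.

The proofs in \cite{MPeS} start from the expansion of the density at the radius $R=\dist(\Gamma,\partial\Omega)$. Its leading term gives $\prod_j(1-R\kappa_j)=\text{const}$ for the principal curvatures of $\partial\Omega$. A non-constant $g$ can compensate for any variation of this product, so we argue globally instead. The function $u(\cdot,t)$ is entire, and it equals $a(t)$ on a complex hypersurface that extends $\Gamma$. The key fact, proved in Section \ref{sec2}, is that this hypersurface meets each complexified normal line of $\Gamma$ \emph{only in real points}. Its degree can then be counted in $\R^N$ (Section \ref{sec3}), and a topological argument shows that the degree is $2$. Section \ref{sec4} contains that argument and the construction of $g$. Theorem \ref{convex} is proved in Section \ref{sec5}, and the facts we need about the wave equation are in the Appendix.

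The use of analytic wave front sets for sets of vanishing spherical means goes back to Agranovsky and Quinto \cite{AQ}, who work with real centers. Complex points of a nodal hypersurface were exploited by Bourgain and Rudnick \cite{BR} for eigenfunctions on the torus. The special role of ellipsoids for entire solutions of the Dirichlet problem is known from the work of Khavinson and Shapiro \cite{KS}.

\section{Regularity and normal lines}\label{sec2}

Throughout this section $\Gamma$ is a stationary isothermic surface satisfying \eqref{nonan}. For $z\in\C^N$ we write $z^2=\sum_jz_j^2$. The formula
\[
u(z,t)=(4\pi t)^{-N/2}\int_{\R^N}e^{-(y-z)^2/4t}g(y)\,dy
\]
extends $u$ holomorphically to $z\in\C^N$ and $\Re t>0$. Hence
\[
Z=\{z\in\C^N:\ u(z,t)=a(t)\text{ for every }t>0\}
\]
is an analytic set, invariant under conjugation, and $Z\cap\R^N=S$. By \eqref{nonan} the function $g$ is not constant, so $Z\ne\C^N$.

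An analytic set of complex dimension $j$ meets $\R^N$ in a set of real dimension at most $j$. Therefore some point of $\Gamma$ is a regular point of $Z$, of dimension $N-1$. Let $Y$ be the irreducible component of $Z$ through this point. It is invariant under conjugation.

By the solvability of the second Cousin problem \cite{H2}, $Y$ is the zero set of an entire function $F$ that vanishes to first order at the regular points of $Y$. We have $\overline{F(\bar z)}=e^{h(z)}F(z)$ with $h$ entire, and a constant multiple of $e^{h/2}F$ is real on $\R^N$. So we may assume that $F$ is real on $\R^N$. Then
\begin{equation}\label{sigma}
\Sigma=Y\cap\R^N\subset S,\quad\text{and $F$ changes sign across an open piece of }\Gamma.
\end{equation}
The set $\Sigma^*=\{x\in\Sigma:\nabla F(x)\neq0\}$ is a real analytic hypersurface on which \eqref{means} holds, and $\Sigma\setminus\Sigma^*$ has dimension at most $N-2$. We denote by $\nu$ a unit normal and by $\WF$ the analytic wave front set. Since $g$ is real, $\WF(g)$ is invariant under $(y,\eta)\mapsto(y,-\eta)$.

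The first lemma says that each normal line carries a singularity of $g$.

\begin{lemma}\label{sing}
For every $x\in\Sigma^*$ there is $y\in x+\R\nu(x)$ such that $(y,\nu(x))\in\WF(g)$.
\end{lemma}

\begin{proof}
Let $M(x,r)$ be the spherical mean of $g$, regarded as a function on $\Sigma^*\times(0,\infty)$. Up to a power of $r$, it is obtained from $g$ by the kernel $\delta(|x-y|-r)$. The analytic wave front set of this kernel is the conormal bundle of $\{|x-y|=r\}$. For bounded $x$ and $r$ we may cut $g$ off, and \cite[Theorem 8.5.5]{H1} gives
\[
\WF(M)\subset\{(x,r;\tau\omega^\top,-\tau):\ |\omega|=1,\ \tau\ne0,\ (x-r\omega,\tau\omega)\in\WF(g)\},
\]
where $\omega^\top$ is the projection of $\omega$ on $T_x\Sigma^*$.

By \eqref{nonan}, $m$ fails to be analytic at some $r_0>0$. Since $M(x,r)=m(r)$, the fiber of $\WF(M)$ over $(x,r_0)$ is not empty, and its covectors have zero component along $\Sigma^*$. Hence $\omega=\pm\nu(x)$.
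\end{proof}

The second lemma says that a non-real point of $Y$ removes all such singularities from the line on which it lies.

\begin{lemma}\label{fbi}
Let $x,\omega\in\R^N$ with $|\omega|=1$. If $s\mapsto F(x+s\omega)$ has a simple non-real zero, then $(y_0,\omega)\notin\WF(g)$ for every $y_0\in x+\R\omega$.
\end{lemma}

\begin{proof}
We use Sj\"ostrand's characterization of $\WF$ by FBI transforms \cite[\S\S6--7]{Sj}. Let $\varphi(\alpha,y)$ be holomorphic near $(\alpha_0,y_0)\in\C^N\times\R^N$, and suppose that at this point
\begin{equation}\label{phase}
\varphi_y=-\eta_0\in\R^N\setminus\{0\},\qquad \Im\varphi_{yy}>0,\qquad\det\varphi_{\alpha y}\ne0.
\end{equation}
Let $H(\alpha)$ be the maximum of $-\Im\varphi(\alpha,y)$ over real $y$ near $y_0$. Let $\chi$ be a cutoff equal to $1$ near $y_0$, with small support. If, for some $C,\varepsilon>0$,
\begin{equation}\label{decay}
\Big|\int e^{i\lambda\varphi(\alpha,y)}\chi(y)g(y)\,dy\Big|\le Ce^{\lambda(H(\alpha)-\varepsilon)}\quad\text{for $\alpha$ near $\alpha_0$ and }\lambda\ge1,
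\end{equation}
then $(y_0,\eta_0)\notin\WF(g)$.

Write the given zero as $z_0=y_0+\zeta\omega$. After changing the sign of $\omega$ if necessary, $\Im\zeta>0$. As the zero is simple, $Y$ is a manifold near $z_0$ and $\omega\notin T_{z_0}Y$. We take as parameter $\alpha=(z,\sigma)$ in the $N$-dimensional complex manifold $Y\times\C$, and put
\[
\varphi(\alpha,y)=i\sigma(y-z)^2,\qquad\alpha_0=(z_0,\sigma_0),\qquad\sigma_0=i/\zeta.
\]
Then $\Re\sigma_0=\Im\zeta/|\zeta|^2>0$. At $(\alpha_0,y_0)$ we have $\varphi_y=2i\sigma_0(y_0-z_0)=2\omega$ and $\Im\varphi_{yy}=2(\Re\sigma_0)I$. The differential of $\alpha\mapsto2i\sigma(y_0-z)$ has range $T_{z_0}Y+\C\omega=\C^N$. Thus \eqref{phase} holds. Moreover,
\[
-\Im\varphi(\alpha,y)=H(\alpha)-(\Re\sigma)\,|y-y(\alpha)|^2\quad\text{for all }y\in\R^N,
\]
where $y(\alpha)$ is continuous and $y(\alpha_0)=y_0$, and
\[
H(\alpha_0)=-\Re(\sigma_0\zeta^2)=\Im\zeta>0.
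\]
So removing $\chi$ changes the integral in \eqref{decay} by $O(e^{\lambda(H(\alpha)-\varepsilon)})$ for some $\varepsilon>0$.

Without $\chi$, the integral equals $(\pi/\lambda\sigma)^{N/2}\,u(z,1/(4\lambda\sigma))$. By analytic continuation in time, this does not depend on $z\in Z$. We may therefore replace $z$ by a real point of $\Gamma$, which shows that the integral is bounded for $\lambda\ge1$. Since $H(\alpha_0)>0$, \eqref{decay} follows.
\end{proof}

Together the two lemmas give the main ingredient of our proofs. Set
\[
f_x(s)=F(x+s\nu(x)),\qquad s\in\C.
\]

\begin{proposition}\label{real}
The following properties hold.
\begin{itemize}
\item[\rm(1)] For every $x\in\Sigma^*$, all the zeros of $f_x$ are real.
\item[\rm(2)] If $\Sigma$ is a $C^1$ hypersurface, then $\Sigma=\Sigma^*$. In particular, $\Sigma$ is real analytic.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Suppose that $f_{x_0}(s_0)=0$ with $s_0\notin\R$. Take an analytic parametrization $x(\xi)$ of $\Sigma^*$ with $x(0)=x_0$, and extend
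\begin{equation}\label{theta}
\Theta(\xi,s)=x(\xi)+s\nu(\xi)
\end{equation}
to small $\xi\in\C^{N-1}$. The Jacobian of $\Theta$ at $(0,s_0)$ is a nonzero multiple of $\prod_j(1-s_0\kappa_j)$, where the $\kappa_j$ are the principal curvatures at $x_0$. These are real, so the Jacobian does not vanish. Hence the germ of $F\circ\Theta$ at $(0,s_0)$ has no multiple factors.

Also $f_{x_0}\not\equiv0$, because $f_{x_0}'(0)\ne0$. The Weierstrass polynomial in $s$ of that germ therefore has a discriminant that is not identically zero, and so it is not identically zero for real $\xi$. For some small real $\xi$, the function $f_{x(\xi)}$ then has a simple zero near $s_0$. Now Lemmas \ref{sing} and \ref{fbi} contradict each other.

(2) Let $x_0\in\Sigma$. If $x\in\Sigma$ is close to $x_0$, the normal line at $x$ meets a fixed neighborhood of $x_0$ in $\Sigma$ only at $x$. In particular $f_{x_0}\not\equiv0$. Let $j$ be its order of vanishing at $0$.

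The set $\Sigma^*$ is dense in $\Sigma$. By Hurwitz's theorem, $f_x$ has $j$ zeros near $0$ when $x\in\Sigma^*$ is close to $x_0$. By (1) they are real, so they all equal $0$, which is a simple zero. Thus $j=1$.
\end{proof}

\section{Counting the degree on normal lines}\label{sec3}

Zeros are always counted with multiplicity.

\begin{proposition}\label{alg}
Let $F$ be an entire function on $\C^k$, $k\ge2$, real on $\R^k$. Let $V\subset\R^k$ be a real analytic hypersurface whose Gauss--Kronecker curvature is not zero at $x_0\in V$. Suppose that $s\mapsto F(x+s\nu(x))$ has exactly $d<\infty$ complex zeros for every $x\in V$ near $x_0$. Then $F$ has the same zero set as a real polynomial of degree $d$.
\end{proposition}

\begin{proof}
Define $\Theta$ as in \eqref{theta}. Choose $T>0$ such that the zeros of $F(\Theta(0,\cdot))$ lie in $|s|<T$. If $U\subset\C^{k-1}$ is a small polydisc about $0$, then $F\circ\Theta=p\,e$ on $U\times\C$. Here $p(\xi,\cdot)$ is a monic polynomial of degree $d$ with zeros in $|s|<T$, and $e$ is holomorphic and does not vanish for $|s|\le T$.

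Let $\rho(\xi)\in(T,\infty]$ be the smallest modulus of a zero of $e(\xi,\cdot)$. Since $\{e\ne0\}$ is pseudoconvex, $-\log\rho$ is plurisubharmonic or identically $-\infty$, by Hartogs' theorem \cite[\S2.6]{H2}. By assumption it equals $-\infty$ on $U\cap\R^{k-1}$, which is not pluripolar. Hence $\rho\equiv\infty$, and $F$ has no zeros in $\Theta(U\times\{|s|>T\})$.

With $w=1/s$, the map $\Theta$ reads
\[
(\xi,w)\longmapsto[\,w:w\,x(\xi)+\nu(\xi)\,]\in\C P^k.
\]
It is a local biholomorphism at $(0,0)$, because the Gauss map is nondegenerate at $x_0$. So the zero set of $F$ avoids a neighborhood of the point $[0:\nu(x_0)]$. In orthonormal coordinates $z=(z',z_k)$ with $x_0=0$ and $\nu(x_0)=e_k$, it is thus contained in $\{|z_k|<C(1+|z'|)\}$ for some $C$.

We conclude as in Rudin's criterion \cite{R}. By the argument principle, the number of zeros $\zeta_j(z')$ of $F(z',\cdot)$ is constant, and it is $d$ for $z'=0$. The coefficients of $\prod_j(z_k-\zeta_j(z'))$ are entire in $z'$ and real for real $z'$. The coefficient of $z_k^{d-j}$ is $O((1+|z'|)^j)$, so by Liouville's theorem the product is a polynomial of degree $d$.
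\end{proof}

\section{Classification of closed stationary isothermic surfaces}\label{sec4}

\begin{proof}[Proof of Theorem \ref{closed}]
The complement of $\Gamma$ has a bounded component $D$ and an unbounded one. Since $S=\Gamma$, it follows from \eqref{sigma} that $F$ does not vanish on either, and has opposite signs on them. We may assume that $F<0$ in $D$. Thus $\Sigma=\Gamma$, and by Proposition \ref{real}, $\Gamma$ is analytic with outward normal $\nu=\nabla F/|\nabla F|$.

For $x\in\Gamma$ the zeros of $f_x$ are real, so they correspond to points of $\Gamma$ and are bounded uniformly in $x$. By the argument principle and the connectedness of $\Gamma$, their number $d$ is constant. Their ordered values
\[
s_1(x)\ge s_2(x)\ge\dots\ge s_d(x)
\]
are continuous functions of $x$. We have $d\ge2$, because the inward normal ray must leave $D$. We claim that $d=2$.

Let $\overline B$ be a closed ball that contains $\Gamma$ and touches it at a point $x_*$. The zero $s=0$ of $f_x$ is always simple, so its position in the list does not depend on $x$. At $x_*$ it is the largest zero. Hence $s_1\equiv0>s_2$, and no outward normal ray meets $D$. For $x_0\in D$, the maps
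\[
x\longmapsto\frac{x+s\nu(x)-x_0}{|x+s\nu(x)-x_0|},\qquad 0\le s\le\infty,
\]
therefore form a homotopy, and it shows that $\nu:\Gamma\to\mathbb S^{N-1}$ has degree $1$.

Define $\pi:\Gamma\to\Gamma$ by $\pi(x)=x+s_2(x)\nu(x)$. Since $f_x<0$ on $(s_2(x),0)$, we have $f_x'(s_2(x))\le0$, that is,
\[
\nu(\pi(x))\cdot\nu(x)\le0.
\]
So $\nu\circ\pi$ is homotopic to $-\nu$. It follows that $\pi$ has degree $\pm1$ and is onto.

Choose $x$ with $\pi(x)=x_*$. The normal line at $x$ contains the two distinct points $x$ and $x_*$ of $\overline B$. It is therefore transversal to $\partial B$, and hence to $\Gamma$, at $x_*$, and it leaves $\overline B$ there. Thus $s_2(x)$ is a simple zero and is the smallest one. This proves the claim.

The Gauss--Kronecker curvature of $\Gamma$ is not zero at $x_*$. By Proposition \ref{alg}, $\Gamma$ is the real zero set of a quadratic polynomial. Being compact, it is an ellipsoid.
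\end{proof}

We now turn to nonnegative data. The formula for $u$ gives at once
\[
\lim_{t\to0}\,(-4t\log u(x,t))=\dist(x,\supp g)^2.
\]
Hence, if $\supp g=\R^N\setminus\Omega\ne\varnothing$ and $\Gamma\subset\Omega$, there is $R>0$ such that
\begin{equation}\label{dist}
\dist(x,\R^N\setminus\Omega)=R\quad\text{for every }x\in S.
\end{equation}
Moreover $m$ vanishes on $(0,R)$ but not identically, so \eqref{nonan} holds.

\begin{lemma}\label{parallel}
Let $\Omega$ be a domain and $D$ a domain of class $C^1$ with $\overline D\subset\Omega$. If $\dist(\cdot,\R^N\setminus\Omega)=R$ on $\partial D$, then $\Omega=D_R$, and no other point is at distance $R$ from $\R^N\setminus\Omega$.
\end{lemma}

\begin{proof}
Clearly $D_R\subset\Omega$. Let $x\in\partial D$ and let $\xi\notin\Omega$ satisfy $|\xi-x|=R$. The ball $B(\xi,R)$ lies outside $D$ and touches $\partial D$ at $x$. So $\xi=x+R\nu(x)$, with $\nu$ the outward normal.

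Every point $y\notin\overline D$ has the form $x+s\nu(x)$ with $x\in\partial D$ and $s=\dist(y,D)$. Taking $s=R$ shows that $\partial D_R\cap\Omega=\varnothing$, whence $\Omega=D_R$. Taking $0<s<R$ shows that the points of $\Omega\setminus\overline D$ are at distance less than $R$ from $\R^N\setminus\Omega$. The points of $D$ are at distance greater than $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(i)} implies {\rm(ii)}]
By \eqref{dist} and Lemma \ref{parallel}, $\Omega=D_R$ and $S=\partial D$. Now apply Theorem \ref{closed}.
\end{proof}

The converse rests on the following proposition. It provides a positive, time-dependent layer on $\partial D$ that radiates like a point source.

\begin{proposition}\label{layer}
Let $D$ be an ellipsoid centered at the origin. There is a function $\phi(y,\tau)$ on $\partial D\times\R$, continuous and bounded together with all its $\tau$-derivatives, such that:
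\begin{itemize}
\item[\rm(1)] $\phi(y,\tau)=0$ for $\tau\le|y|$, and $\phi(y,\tau)>0$ for $\tau>|y|$;
\item[\rm(2)] $b(\tau)=\int_{\partial D}\phi(y,\tau+\theta\cdot y)\,dS_y$ does not depend on the unit vector $\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Lemma \ref{flux} in the Appendix gives a function $\Phi$ that satisfies (2) and vanishes for $\tau\le|y|$, but that may change sign. Both of those properties survive convolution in $\tau$ with a function supported in $[0,\infty)$. We choose this function so as to gain positivity, in the spirit of \cite{DE}.

Put $\Psi(y,s)=\Phi(y,|y|+s)$ for $s\ge0$. By Lemma \ref{flux}, $\Psi$ is continuous and bounded, and:
\begin{itemize}
\item[(a)] $\Psi>0$ for $0<s\le\delta$;
\item[(b)] $\int_0^\infty e^{-ks}\Psi(y,s)\,ds>0$ for every $k>0$;
\item[(c)] $\Psi=\partial_s^2\Xi$, where $\Xi$ and $\partial_s\Xi$ are bounded, $\Xi(y,0)=0$, and $\partial_s\Xi(y,0)=-p_0(y)$ with $\min p_0>0$.
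\end{itemize}
Let $0<\eta<k_0$ and $0<\varepsilon<1$, to be chosen in the order $k_0,\eta,\varepsilon$. For $s\ge0$ set
\[
k(s)=(2k_0-\varepsilon s)_+,\qquad\mu(s)=e^{-k(s)^2/2\varepsilon},\qquad I(y,s)=\int_0^s\Psi(y,r)\,\mu(s-r)\,dr.
\]
Thus $\mu'=k\mu$, and the growth rate $k$ decreases slowly from $2k_0$ to $0$. As long as $k=k(s)>0$,
\begin{equation}\label{ratio}
\frac{I(y,s)}{\mu(s)}=\int_0^s\Psi(y,r)\,e^{-kr-\varepsilon r^2/2}\,dr.
\end{equation}
We show that $I>0$ for all $s>0$ by distinguishing three ranges. The constants $c,C>0$ depend only on $\Psi$.

\emph{The range $k(s)\ge k_0$.} If $s\le\delta$, then $I>0$ by (a). If $s>\delta$, the right-hand side of \eqref{ratio} is at least $ce^{-k\delta/2}-Ck^{-1}e^{-k\delta}$. We fix $k_0$ so large that this is positive for all $k\ge k_0$.

\emph{The range $k(s)\le\eta$.} Two integrations by parts give
\begin{equation}\label{parts}
I(y,s)=p_0(y)\mu(s)+\partial_s\Xi(y,s)\,\mu(0)+\Xi(y,s)\,\mu'(0)+\int_0^s\Xi(y,r)\,\mu''(s-r)\,dr.
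\end{equation}
The function $\mu'=ke^{-k^2/2\varepsilon}$ increases until $k=\sqrt\varepsilon$ and is nonincreasing afterwards. Hence
\[
\int_0^s|\mu''|\le2\max_{[0,s]}\mu'\le2\max\{\eta,\sqrt\varepsilon\}\,\mu(s).
\]
Also $\mu(0)\le e^{-k_0^2/\varepsilon}\mu(s)$. Therefore
\[
|I/\mu-p_0|\le C\big(\eta+\sqrt\varepsilon+e^{-k_0^2/\varepsilon}\big).
\]
We fix $\eta$ with $2C\eta<\min p_0$. Then $I>0$ in this range for all small $\varepsilon$.

\emph{The range $\eta\le k(s)\le k_0$.} Here $s\ge k_0/\varepsilon$. As $\varepsilon\to0$, the difference between \eqref{ratio} and the integral in (b) tends to $0$ uniformly. That integral has a positive minimum on $\partial D\times[\eta,k_0]$, so $I>0$ for small $\varepsilon$.

Fix such an $\varepsilon$. By \eqref{parts}, $I$ is bounded. Extend $I$ by $0$ for $s<0$. Finally, let $\phi$ be the convolution in $\tau$ of $I(y,\tau-|y|)$ with a smooth function that is supported in $[0,1]$ and positive on $(0,1)$.
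\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm(ii)} implies {\rm(i)}]
Write $D=A(B(0,1))$ with $A$ symmetric and positive definite. With $\phi$ as in Proposition \ref{layer}, define
\begin{equation}\label{datum}
g(x)=\int_{\partial D}\phi\big(y,\ x\cdot A^{-1}y-R\big)\,dS_y.
\end{equation}
This function is smooth, bounded and nonnegative. As $y$ ranges over $\partial D$, the vector $\omega=A^{-1}y$ ranges over the unit sphere, and $|y|=|A\omega|$ is the support function of $D$ at $\omega$. By (1),
\[
g(x)>0\iff\max_{|\omega|=1}\,(x\cdot\omega-|A\omega|)>R\iff\dist(x,D)>R.
\]
In particular $\supp g=\R^N\setminus D_R$.

Since $|A^{-1}y|=1$, each integrand in \eqref{datum} evolves by the one-dimensional heat equation. Thus
\[
u(x,t)=\frac1{\sqrt{4\pi t}}\int_\R e^{-r^2/4t}\int_{\partial D}\phi\big(y,\ r-R+x\cdot A^{-1}y\big)\,dS_y\,dr.
\]
Now let $x\in\partial D$. Then $\theta=A^{-1}x$ is a unit vector, and $x\cdot A^{-1}y=\theta\cdot y$ by the symmetry of $A$. By (2), the inner integral equals $b(r-R)$. So $u(x,t)$ does not depend on $x\in\partial D$.
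\end{proof}

\section{Pieces of stationary isothermic surfaces: the convex case}\label{sec5}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $R$ be as in \eqref{dist}. The set $K=\{x:\dist(x,\R^N\setminus\Omega)\ge R\}$ is closed and convex, and $S\subset\partial K$. If $K$ contains a hyperplane, then (i) holds. Assume that it does not.

Then $K$ has a nonempty interior $D$. Otherwise $\Gamma$ would be an open piece of a hyperplane, which by analyticity would lie in $S\subset K$. Both $D$ and $\R^N\setminus K$ are connected. By \eqref{sigma}, we may assume that $F<0$ in $D$ and $F>0$ outside $K$. Hence $\Sigma=\partial D$.

We next check that $\partial D$ is of class $C^1$. Let $T$ be the closed tangent cone of $K$ at a boundary point, and let $F_j$ be the lowest nonzero homogeneous term in the Taylor series of $F$ there. Then $F_j\le0$ on $T$ and $F_j\ge0$ outside $T$. If $v$ is interior to $T$ and $F_j(v)<0$, then $-v\notin T$, so $j$ is odd. Consequently $F_j$ vanishes on the open set $\{v:\pm v\notin T\}$, which must be empty. So $T$ is a half-space, and the convex hypersurface $\partial D$ is $C^1$.

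By Proposition \ref{real}, $\partial D$ is analytic, $\nabla F\ne0$ on it, and every $f_x$ has only real zeros. A normal line passes through $D$, so it meets $\partial D$ transversally and at most twice. Thus $f_x$ has at most two zeros.

After a rigid motion, $D=D'\times\R^{N-k}$, where $D'\subset\R^k$ contains no line and $k\ge2$. The Gauss image of $\partial D'$ has interior points. By Sard's theorem, the open subset of $\partial D'$ where the Gauss--Kronecker curvature is not zero is nonempty. Choose in it a point where the number of zeros of $f_x$ is largest. By Hurwitz's theorem this number is constant nearby.

Proposition \ref{alg}, applied to the restriction of $F$ to $\C^k$, shows that $\partial D'$ is the whole real zero set of a polynomial of degree at most $2$. Since $D'$ is convex and contains no line, $\partial D'$ is an ellipsoid or an elliptic paraboloid. Finally, $\Omega=D_R$ by Lemma \ref{parallel}.
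\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}

Let $D$ be an ellipsoid centered at the origin, with outward normal $\nu$. For $k\ge0$, let $p_k$ be the Poisson kernel of $k^2-\Delta$ in $D$ with pole at the origin. It is positive and continuous on $\partial D$ by Hopf's lemma, and
\begin{equation}\label{poisson}
\int_{\partial D}p_k(y)\,e^{k\theta\cdot y}\,dS_y=1\quad\text{for }|\theta|=1,
\end{equation}
because $e^{k\theta\cdot y}$ is annihilated by $k^2-\Delta$. Fix integers $J>N/2$ and $q\ge2J+N$, and let $\beta(\tau)=\tau_+^qe^{-\tau}/q!$. Consider the solution of
\[
(\partial_\tau^2-\Delta)v=\beta(\tau)\,\delta_0\ \text{ in }D\times\R,\qquad v=0\ \text{ on }\partial D\times\R,\qquad v=0\ \text{ for }\tau<0.
\]
Let $\Phi=-\partial_\nu v$ on $\partial D\times\R$. Let $\Phi_1$ and $\Phi_2$ be its first and second primitives in $\tau$ that vanish for $\tau<0$.

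\begin{lemma}\label{flux}
The following properties hold.
\begin{itemize}
\item[\rm(1)] $\Phi$ is continuous, and $\Phi$, $\Phi_1$ and $\Phi_2-\tau p_0$ are bounded for $\tau\ge0$.
\item[\rm(2)] $\int_0^\infty e^{-k\tau}\Phi(y,\tau)\,d\tau=(1+k)^{-q-1}p_k(y)$ for $k>0$.
\item[\rm(3)] $\Phi=0$ for $\tau\le|y|$, and there is $\delta>0$ such that $\Phi>0$ for $0<\tau-|y|\le\delta$.
\item[\rm(4)] $\int_{\partial D}\Phi(y,\tau+\theta\cdot y)\,dS_y=\beta(\tau)$ for $|\theta|=1$.
\end{itemize}
\end{lemma}

Properties (a)--(c) in the proof of Proposition \ref{layer} follow from this lemma, with $\Xi(y,s)=\Phi_2(y,|y|+s)-s\,p_0(y)$.

\begin{proof}
(1) Let $\Lambda$ be the square root of the Dirichlet operator $-\Delta$ in $D$. Integrating by parts $2J$ times in Duhamel's formula, we get
\[
v=\sum_{j=0}^{J-1}(-1)^j\beta^{(2j)}(\tau)\,\Lambda^{-2j-2}\delta_0+(-1)^J\int_0^\tau\beta^{(2J)}(r)\sin((\tau-r)\Lambda)\,\Lambda^{-2J-1}\delta_0\,dr.
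\]
The iterated Green's functions $\Lambda^{-2j-2}\delta_0$ are smooth near $\partial D$, and $-\partial_\nu\Lambda^{-2}\delta_0=p_0$. Since $J>N/2$, the function $\Lambda^{-2J-1}\delta_0$ lies in the domain of $\Lambda^\ell$ for some $\ell>1+N/2$. As $\beta^{(2J)}$ is integrable, the last term is continuous and bounded with values in $C^1(\overline D)$.

The same formula holds for the first two primitives of $v$ and $\beta$. The first primitive of $\beta$ is bounded and the second is $\tau+O(1)$. This gives (1).

(2) The Laplace transform of $v$ is $(1+k)^{-q-1}(k^2+\Lambda^2)^{-1}\delta_0$. Take its normal derivative.

(3) The function $|y|$ is $1$-Lipschitz. By the finite speed of propagation, if the source and boundary data of a solution with zero past vanish for $\tau<|y|+c$, so does the solution. This gives the first assertion.

For the second we use a progressing wave expansion \cite[Chapter VI]{CH}. The solution in the whole space is, for $y\neq0$ and some $c_N>0$,
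\[
v_0=c_N\int_1^\infty\beta^{(N-2)}(\tau-|y|r)\,(r^2-1)^{(N-3)/2}\,dr=(\tau-|y|)_+^\gamma\,w(y,\tau),\qquad\gamma=q-\tfrac{N-3}2.
\]
Here $w$ is smooth near $\tau=|y|$, and positive there.

Since $y\cdot\nu>0$ on $\partial D$, in an inner collar of $\partial D$ there is a smooth function $\psi$ with
\[
|\nabla\psi|=1,\qquad\psi=|y|\ \text{ and }\ \partial_\nu\psi=-\frac{y\cdot\nu}{|y|}\ \text{ on }\partial D.
\]
If the collar is thin, then $\psi>|y|$ in its interior. For a large integer $M$, set
\[
v_1=\sum_{j=0}^Mw_j(y)\,(\tau-\psi)_+^{\gamma+j},\qquad(\gamma+j)(2\nabla\psi\cdot\nabla w_j+w_j\Delta\psi)=\Delta w_{j-1},
\]
where $w_{-1}=0$. The boundary value of $w_j$ is taken to be the $j$-th Taylor coefficient of $s\mapsto w(y,|y|+s)$ at $0$. Then
\[
(\partial_\tau^2-\Delta)v_1=-(\Delta w_M)(\tau-\psi)_+^{\gamma+M},
\]
and $v_0-v_1$ is of class $C^M$ on $\partial D\times\R$.

Let $\chi$ be a cutoff supported in the collar and equal to $1$ near $\partial D$. The function $v-v_0+\chi v_1$ is the sum of two solutions of the mixed problem. The first has $C^M$ data supported in $\tau\ge|y|$. If $M$ is large, it is as smooth as we wish, and it vanishes for $\tau\le|y|$. The second has zero boundary data and a source supported where $\nabla\chi\neq0$ and $\tau\ge\psi$. It therefore vanishes for $\tau<|y|+\delta_0$, for some $\delta_0>0$. Hence, uniformly on $\partial D$,
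\[
\Phi(y,|y|+s)=2\gamma\,\frac{y\cdot\nu}{|y|}\,w(y,|y|)\,s^{\gamma-1}+O(s^\gamma)\quad\text{as }s\downarrow0.
\]
This proves (3).

(4) Both sides are continuous and bounded, and they vanish for $\tau\le0$ by (3). By (2) and \eqref{poisson}, they have the same Laplace transform.
\end{proof}

\end{document}
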